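# A short stability proof of the nonlocal approximation of nonlinear diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrillo, Esposito and Wu proved that the Wasserstein gradient flows of the mollified energies $\int F(V_\varepsilon*\rho)$ converge to the solution of $\partial_t\rho=\Delta P(\rho)$ when $F''(s)\asymp s^{m-2}$ with $m>1$. We give a short proof. An elementary inequality for the linear equation $\partial_tq=\Delta p+f$ replaces the space–time compactness argument and also gives uniqueness of the limit. All $m>1$ are treated at once, the kernel need not have compact support, and an algebraic rate follows.

## 1. The theorem

### 1.1 Statement

Fix $d\ge1$, $m>1$ and $T>0$, and let $Q=(0,T)\times\mathbb R^d$. Let $\mathcal P_2$ be the space of probability measures on $\mathbb R^d$ with finite second moment, with the Wasserstein distance $W_2$. We write $u_t$ for $u(t,\cdot)$. Assume:

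* **(F)** $F\in C^1([0,\infty))\cap C^2((0,\infty))$, $F(0)=0$, and $c_1s^{m-2}\le F''(s)\le c_2s^{m-2}$ for some $c_1,c_2>0$.
* **(V)** $V\in C^1\cap L^\infty$ is an even probability density with finite second moment and $\nabla V\in L^1$.
* **(I)** $\rho_0\in\mathcal P_2$ has a density with $\mathcal F(\rho_0):=\int F(\rho_0)\,dx<\infty$.

Put $V_\varepsilon=\varepsilon^{-d}V(\cdot/\varepsilon)$, $P(s)=sF'(s)-F(s)$ and $b[\mu]=\nabla V_\varepsilon*F'(V_\varepsilon*\mu)$.

The theorem concerns the nonlocal solutions produced by the scheme of [JKO]. A *JKO solution* is a narrowly continuous curve $\rho^\varepsilon:[0,T]\to\mathcal P_2$ with two properties. First, for all $t$ and all $\varphi\in C_c^1$,
$$\int\varphi\,d\rho^\varepsilon_t-\int\varphi\,d\rho_0=-\int_0^t\!\!\int\nabla\varphi\cdot b[\rho^\varepsilon_s]\,d\rho^\varepsilon_s\,ds.\tag{1}$$
Second, along some sequence $\tau\to0$ we have $\mu^{\lceil t/\tau\rceil}\to\rho_t^\varepsilon$ narrowly for every $t$, where $\mu^0=\rho_0$ and
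$$\mu^n\in\operatorname*{argmin}_{\mu\in\mathcal P_2}\Big\{\frac{W_2^2(\mu,\mu^{n-1})}{2\tau}+\mathcal F(V_\varepsilon*\mu)\Big\}.\tag{2}$$

As in [CEW], a *weak solution* of $\partial_t\rho=\Delta P(\rho)$ with datum $\rho_0$ is an absolutely continuous curve $\rho:[0,T]\to\mathcal P_2$ such that:

* **(i)** $\rho\in L^\infty(0,T;L^m)$ and $\nabla\rho^{m/2}\in L^2(Q)$;
* **(ii)** $\int\varphi\,(\rho_t-\rho_0)=-\int_0^t\!\int\nabla\varphi\cdot\nabla P(\rho)$ for all $t$ and all $\varphi\in C_c^1$;
* **(iii)** $\rho^{-1/2}|\nabla P(\rho)|\in L^1(0,T;L^2)$.

**Theorem 1.** *Assume (F), (V), (I), and let $\rho^\varepsilon$ be JKO solutions for a sequence $\varepsilon\downarrow0$. Then there is exactly one weak solution $\rho$ with datum $\rho_0$, and $\rho^\varepsilon_t\to\rho_t$ narrowly for every $t\in[0,T]$.*

This is the main theorem of Carrillo, Esposito and Wu [CEW, Theorem 2.2] with two hypotheses removed: compact support of $V$ when $m<2$, and linear growth of $\nabla V$. The existence of JKO solutions is a separate statement, [CEW, Theorem 2.1]; a short proof under our assumptions is in the appendix. No result of [CEW] is used.

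The proof also gives a rate. Set
$$\gamma=\frac{2m}{2m+d(m-1)},\qquad \Psi=\{\psi\in C_c^\infty:\ \|\psi\|_\infty,\ \|\nabla\psi\|_\infty,\ \|\nabla\psi\|_2\le1\}.$$

**Theorem 2.** *In the setting of Theorem 1, for $\varepsilon\le1$,*
$$\sup_{t\in[0,T]}\ \sup_{\psi\in\Psi}\Big|\int\psi\,d(\rho^\varepsilon_t-\rho_t)\Big|\le C\varepsilon^{\gamma(m-1)/(9m-6)}.$$

### 1.2 Earlier work

The case $m=2$ was treated by Lions and Mas-Gallic [LM], Carrillo, Craig and Patacchini [CCP], and Burger and Esposito [BE]. The range $m>1$ is due to [CEW].

Craig, Jacobs and Turanova [CJT] treat far more general convex $F$, after regularising $F$ as well, by compensated compactness and convex duality. Carrillo, Esposito, Skrzeczkowski and Wu [CESW] extend the method of [CEW] to linear and fast diffusion. Direct quantitative proofs are known for $m=2$ under structural conditions on the kernel [AZ, CEFS, CGS]. Their rates are much better than ours, but they do not cover Theorem 1.

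To my knowledge, all earlier proofs for general $m$ use space–time compactness, and no rate was known under (F), (V), (I).

### 1.3 What is new

If $u$ and $v$ solve the local equation, then $q=u-v$ and $p=P(u)-P(v)$ satisfy $\partial_tq=\Delta p$ and $pq\ge0$. The function $u=V_\varepsilon*\rho^\varepsilon$ solves it up to a residual that is small only in a weak norm. Mollifying makes the residual small in $L^1$, but spoils the sign of $pq$.

The new point is that this costs only $(2\iint(pq)_-)^{1/2}$ (Lemma 3), and that the cost is small when $u\ge0$ and $v$ is bounded, with no $L^\infty$ bound on $u$ (Proposition 4). The proof shortens as follows.

| Step | In [CEW] | Here |
|---|---|---|
| Convergence | The Rossi–Savaré compactness theorem, applied as $\tau\to0$ and again as $\varepsilon\to0$ | Proposition 4 |
| Uniqueness of unbounded solutions | Quoted uniqueness and smoothing theorems | Proposition 4 again |
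| Commutator | Separate proofs for $m\ge2$ and $m<2$, and a difference-quotient lemma at the vacuum | Lemma 6 |
| Property (iii) | Quoted gradient flow theory for the limit equation | Lemma 6 again |

Three ideas are borrowed. Testing with a backward equation is the classical duality method; see [BCP]. The entropy estimate in Lemma 5 is that of [LM, CEW], proved by the flow interchange of [MMS]. Controlling the commutator by the second moment of $V$ is an idea of [CESW].

## 2. Conventions and standard facts

Constants $c,C>0$ depend only on $d,T,F,V,\rho_0$. We take $\varepsilon,\delta,\tau\le1$. Fix an even probability density $\eta\in C_c^\infty(B_{1/2})$ and put $\eta_\delta=\delta^{-d}\eta(\cdot/\delta)$.

Subtracting $F'(0)s$ from $F$ changes neither $P$, nor $b$, nor the minimisers in (2). So assume $F'(0)=0$. Then $F(s)\asymp P(s)\asymp s^m$, and $\rho_0\in L^m$. Since $P'(s)=sF''(s)\asymp s^{m-1}$,
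$$|s-s'|^m\le C|P(s)-P(s')|.\tag{3}$$

Let $D(w)=\int|\nabla w^{m/2}|^2\in[0,\infty]$. If $w\ge0$, $\|w\|_m\le C$ and $D(w)<\infty$, the chain rule and the Gagliardo–Nirenberg inequality for $w^{m/2}$ give
$$|\nabla P(w)|\le Cw^{m/2}|\nabla w^{m/2}|,\qquad\|\nabla P(w)\|_1^2\le CD(w),\qquad\int w^{m+2m/d}\le CD(w).\tag{4}$$
If $0\le w_j\to w$ in distributions with $\|w_j\|_m+D(w_j)$ bounded, Rellich's theorem gives $w_j^{m/2}\to w^{m/2}$ in $L^2_{\rm loc}$. Hence
$$P(w_j)\to P(w)\ \text{ in }L^1_{\rm loc},\qquad D(w)\le\liminf D(w_j).\tag{5}$$

Call $u\ge0$ a *solution with residual* $R\in L^1(Q;\mathbb R^d)$ if $\sup_t(\|u_t\|_1+\|u_t\|_m)<\infty$ and
$$\int\varphi\,(u_t-u_0)=\int_0^t\!\!\int\big(P(u)\Delta\varphi-R\cdot\nabla\varphi\big)\qquad\text{for all }t\in[0,T],\ \varphi\in C_c^\infty.$$
Call it *exact* if $R=0$.

We quote four classical facts. None concerns the nonlocal equation.

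**(S1) Linear parabolic equations** [K]. Let $a$ be smooth and bounded with all its derivatives, with $\inf a>0$, and let $\psi\in H^\infty:=\bigcap_jH^j(\mathbb R^d)$. The backward problem $\partial_s\varphi+a\Delta\varphi=0$, $\varphi_t=\psi$, has a solution in $\bigcap_jC^1([0,t];H^j)$, and $\|\varphi\|_\infty\le\|\psi\|_\infty$.

**(S2) Bounded data** [BC; TEJ, Theorem 2.3]. Each $v_0\in L^1$ with $0\le v_0\le k$ is the datum of a unique bounded exact solution $v$, and $0\le v\le k$. Any two such solutions satisfy $\int(v_t-\tilde v_t)_+\le\int(v_0-\tilde v_0)_+$.

**(S3) Heat flow** [AGS, §§9.3, 11.2]. The entropy $\mathcal H(\mu)=\int\mu\log\mu$ is lower semicontinuous on $\mathcal P_2$, and $\mathcal H(\mu)\ge-C-\int|x|^2d\mu$. For $\mu,\nu\in\mathcal P_2$ and $s>0$,
$$W_2^2(e^{s\Delta}\mu,\nu)-W_2^2(\mu,\nu)\le2s\big(\mathcal H(\nu)-\mathcal H(e^{s\Delta}\mu)\big).$$

**(S4) Continuity equation** [AGS, Theorem 8.3.1]. A narrowly continuous curve in $\mathcal P_2$ that solves $\partial_t\mu=\operatorname{div}(\beta\mu)$ with $\iint|\beta|^2d\mu_t\,dt<\infty$ is absolutely continuous.

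## 3. Stability

For $g\in L^1(\mathbb R^d)$ define the norm
$$\|g\|_*=\sup\Big\{\int g\psi:\ \psi\in H^\infty,\ \|\psi\|_\infty\le1,\ \|\nabla\psi\|_2\le1\Big\}.$$
It satisfies $\|\eta_\delta*g\|_*\le\|g\|_*\le\|g\|_1$. Write $z_-=\max(-z,0)$.

**Lemma 3.** *Let $p,q\in L^1(Q)\cap L^\infty(Q)$, let $\Delta p,f\in L^1(Q)$, and let $q_0\in L^1$. Suppose $q_t=q_0+\int_0^t(\Delta p+f)\,ds$ for all $t$. Then*
$$\|q_t\|_*\le\|q_0\|_*+\|f\|_{L^1(Q)}+\Big(2\iint_Q(pq)_-\Big)^{1/2}.$$

*Proof.* Take $\psi$ as in the definition of the norm, and $a,\varphi$ as in (S1). Then $|\varphi|\le1$. Since $\frac d{ds}\|\nabla\varphi_s\|_2^2=2\int a|\Delta\varphi|^2$,
$$\|\nabla\varphi_0\|_2^2+2\int_0^t\!\!\int a|\Delta\varphi|^2\le1.$$
Testing the equation with $\varphi$ gives
$$\int q_t\psi=\int q_0\varphi_0+\int_0^t\!\!\int f\varphi+\int_0^t\!\!\int(p-aq)\Delta\varphi.$$
By Cauchy–Schwarz,
$$\int q_t\psi\le\|q_0\|_*+\|f\|_{L^1(Q)}+\Big(\frac12\iint_Q\frac{(p-aq)^2}{a}\Big)^{1/2}.$$
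This inequality no longer involves $\varphi$. By mollification of $a$ and dominated convergence, it holds for every measurable $a$ lying between two positive constants. Choose $a=(|p|+\theta)/(|q|+\theta)$ with $\theta>0$. Then
$$\frac{(p-aq)^2}{a}=\frac{p^2}{a}+aq^2-2pq\le|p|(|q|+\theta)+|q|(|p|+\theta)-2pq=4(pq)_-+\theta(|p|+|q|).$$
Let $\theta\to0$. ∎

For a solution $u$, with or without residual, set
$$\omega_u(\delta)=\sup_{|h|\le\delta}\iint_Q|P(u_t(x+h))-P(u_t(x))|\,dx\,dt.$$
Since $P(u)\in L^1(Q)$, we have $\omega_u(\delta)\to0$ as $\delta\to0$.

**Proposition 4.** *Let $u$ be a solution with residual $R$, and let $v$ be an exact solution with $v\le k$. Then for all $t$ and $\delta$,*
$$\|\eta_\delta*(u_t-v_t)\|_*\le\|\eta_\delta*(u_0-v_0)\|_*+\|\eta_\delta*\operatorname{div}R\|_{L^1(Q)}+C\sqrt{k\,(\omega_u(\delta)+\omega_v(\delta))}.$$

*Proof.* The functions $\bar q=u-v$ and $\bar p=P(u)-P(v)$ have the same sign. Also $\bar q\ge-k$ and $\bar p\ge-Ck^m$. We claim that at each time, for all $y$ and $z$,
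$$\big(\bar p(y)\bar q(z)\big)_-\le Ck\,|\bar p(y)-\bar p(z)|.\tag{6}$$
Suppose $\bar p(y)\bar q(z)<0$. Then $\bar p(y)$ and $\bar p(z)$ have opposite signs, so both are at most $\Lambda:=|\bar p(y)-\bar p(z)|$ in absolute value.

* If $\bar q(z)<0$, then $|\bar p(y)\bar q(z)|\le k\Lambda$.
* If $\bar p(y)<0$, then $|\bar p(y)|\le\min(Ck^m,\Lambda)\le Ck\Lambda^{1-1/m}$, while $\bar q(z)\le C\Lambda^{1/m}$ by (3).

This proves (6).

Now apply Lemma 3 to $q=\eta_\delta*\bar q$, $p=\eta_\delta*\bar p$ and $f=\eta_\delta*\operatorname{div}R$. The product $p(x)q(x)$ is the average of $\bar p(x-h)\bar q(x-h')$ against $\eta_\delta(h)\eta_\delta(h')\,dh\,dh'$, and $|h-h'|\le\delta$ in this average. So (6) gives $\iint_Q(pq)_-\le Ck(\omega_u(\delta)+\omega_v(\delta))$. ∎

If $u$ is also exact, letting $\delta\to0$ gives
$$\|u_t-v_t\|_*\le\|u_0-v_0\|_*.\tag{7}$$

## 4. The nonlocal solutions have a small residual

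Let $\rho^\varepsilon$ be a JKO solution, and write
$$u=u^\varepsilon=V_\varepsilon*\rho^\varepsilon,\qquad b=b[\rho^\varepsilon],\qquad J=V_\varepsilon*(b\rho^\varepsilon),\qquad A^\varepsilon(t)=1+D(u_t)+\int|b_t|^2d\rho_t^\varepsilon.$$
For fixed $\varepsilon$, both $u$ and $b$ are bounded, and $u_t\in W^{1,1}$. By a cutoff, (1) therefore holds for the test functions $V_\varepsilon*\varphi$ with $\varphi\in C_c^\infty$. This gives
$$u_t=u_0+\int_0^t\operatorname{div}J\,ds,\qquad\operatorname{div}J=\sum_i\partial_iV_\varepsilon*(b^i\rho^\varepsilon)\in L^1(Q).\tag{8}$$

**Lemma 5.** *We have $\|u_t\|_m+\int|x|^2d\rho^\varepsilon_t\le C$ for all $t$, and $\int_0^TA^\varepsilon\,dt\le C$.*

*Proof.* By (8), the chain rule in $t$ and the oddness of $\nabla V$,
$$\int_0^T\!\!\int|b|^2d\rho^\varepsilon_t\,dt=-\iint_QF'(u)\operatorname{div}J=\mathcal F(u_0)-\mathcal F(u_T)\le\mathcal F(\rho_0).$$
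The last step uses $F\ge0$ and Jensen's inequality.

The other bounds come from the scheme. Let $w^n=V_\varepsilon*\mu^n$ for $n\le N=\lceil T/\tau\rceil$. Using $\mu^{n-1}$ as a competitor in (2) and summing,
$$\mathcal F(w^n)+\sum_{i=1}^n\frac{W_2^2(\mu^i,\mu^{i-1})}{2\tau}\le\mathcal F(\rho_0).\tag{9}$$
Thus $\|w^n\|_m\le C$ and $W_2^2(\mu^n,\rho_0)\le2n\tau\mathcal F(\rho_0)\le C$. This bounds the second moments, so $\mathcal H(\mu^N)\ge-C$. Also $\mathcal H(\rho_0)<\infty$, because $\rho_0\in L^m$.

For $r>0$, the function $w_r=e^{r\Delta}w^n=V_\varepsilon*e^{r\Delta}\mu^n$ is smooth and positive, and
$$(\partial_r-\Delta)F(w_r)=-F''(w_r)|\nabla w_r|^2\le-c|\nabla w_r^{m/2}|^2.$$
Integrate against a cutoff $\chi(x/L)$ and let $L\to\infty$. The Laplacian term is $O(L^{-2})$, since $\mathcal F(w_r)\le\mathcal F(w^n)$. Then use $e^{s\Delta}\mu^n$ as a competitor in (2), and apply (S3):
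$$c\int_0^sD(w_r)\,dr\le\mathcal F(w^n)-\mathcal F(w_s)\le\frac s\tau\big(\mathcal H(\mu^{n-1})-\mathcal H(e^{s\Delta}\mu^n)\big).$$
Divide by $s$ and let $s\to0$. Lower semicontinuity of $D$ and $\mathcal H$ gives
$$c\tau D(w^n)+\mathcal H(\mu^n)\le\mathcal H(\mu^{n-1}).$$
Hence $\tau\sum_{n=1}^ND(w^n)\le C$. All these bounds pass to the limit $\tau\to0$ by lower semicontinuity and Fatou's lemma. ∎

By (4), (8) and Lemma 5, $u$ is a solution with residual $R=J-\nabla P(u)$, and $\omega_u(\delta)\le C\delta$.

**Lemma 6.** *If $D(u_t)<\infty$ and $\xi$ is a $1$-Lipschitz vector field with $|\xi|\le1$, then*
$$\Big|\int\xi\cdot R_t\Big|\le C\varepsilon^\gamma A^\varepsilon(t).$$

*Proof.* We omit $t$. Let $\zeta=V_\varepsilon*\xi$. Define $\bar\xi$ by $u\bar\xi=V_\varepsilon*(\zeta\rho^\varepsilon)$, with $\bar\xi=0$ where $u=0$. Where $u(x)>0$, the vector $\bar\xi(x)$ is the mean of $\xi(z)$ under the probability measure $u(x)^{-1}V_\varepsilon(x-y)V_\varepsilon(y-z)\,d\rho^\varepsilon(y)\,dz$. So $|\bar\xi|\le1$, and by Jensen's inequality
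$$\int|\bar\xi-\xi|^2u\le\iiint|x-z|^2\,V_\varepsilon(x-y)V_\varepsilon(y-z)\,dx\,dz\,d\rho^\varepsilon(y)\le C\varepsilon^2.$$
Since $m=\gamma+(1-\gamma)(m+2m/d)$, Hölder's inequality and (4) give
$$\int|\bar\xi-\xi|^2u^m\le(C\varepsilon^2)^\gamma\Big(4\int u^{m+2m/d}\Big)^{1-\gamma}\le C\varepsilon^{2\gamma}A^\varepsilon.\tag{10}$$

For $\theta>0$, the bounded function $F'(u+\theta)$ has gradient $F''(u+\theta)\nabla u\in L^1$. By Fubini's theorem,
$$\int\zeta\cdot\big(\nabla V_\varepsilon*F'(u+\theta)\big)\,d\rho^\varepsilon=\int uF''(u+\theta)\,\bar\xi\cdot\nabla u.$$
Let $\theta\to0$. On the left, $F'(u+\theta)\to F'(u)$ uniformly, so the limit is $\int\zeta\cdot b\,d\rho^\varepsilon=\int\xi\cdot J$. On the right, $uF''(u+\theta)\le c_2(u+\theta)^{m-1}$ stays bounded and tends to $P'(u)$, so the limit is $\int\bar\xi\cdot\nabla P(u)$. Therefore
$$\int\xi\cdot R=\int(\bar\xi-\xi)\cdot\nabla P(u).$$
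Conclude by (4), Cauchy–Schwarz and (10). ∎

For $|g|\le1$, the field $\nabla\eta_\delta*g$ and its gradient are bounded by $C\delta^{-2}$. By $L^1$–$L^\infty$ duality, Lemmas 5 and 6 yield
$$\|\eta_\delta*\operatorname{div}R\|_{L^1(Q)}\le C\varepsilon^\gamma\delta^{-2}.\tag{11}$$

## 5. Proof of Theorem 1

**Convergence.** Let $v$ be an exact solution with $v\le k$ and $\|v_0\|_1\le1$, where $k\ge1$. Let $\psi\in\Psi$. Convolving a measure of mass at most one with $V_\varepsilon$ or $\eta_\delta$ changes its integral against $\psi$ by at most $C\varepsilon$ or $\delta$, respectively. Moreover,
$$\|\eta_\delta*(u_0^\varepsilon-\rho_0)\|_1\le\|V_\varepsilon*\eta_\delta-\eta_\delta\|_1\le C\varepsilon/\delta.$$
Proposition 4 and (11) therefore give
$$\Big|\int\psi\,d\rho^\varepsilon_t-\int\psi\,v_t\Big|\le\|\rho_0-v_0\|_*+C\varepsilon^\gamma\delta^{-2}+C\sqrt{k\,(\delta+\omega_v(\delta))}.\tag{12}$$

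Let $v^k$ be the bounded solution with datum $\min(\rho_0,k)$. By (S2), $v^k$ increases to a function $\rho$ as $k\to\infty$, and
$$\|\rho_t-v^k_t\|_1\le\|\rho_0-v_0^k\|_1\le k^{1-m}\|\rho_0\|_m^m.\tag{13}$$
Take $v=v^k$ in (12). Let $\varepsilon\to0$, then $\delta\to0$, then $k\to\infty$. We obtain $\rho^\varepsilon_t\to\rho_t$ in distributions for every $t$. By the moment bound, $\rho_t\in\mathcal P_2$ and the convergence is narrow.

**The limit is a weak solution.** We also have $u^\varepsilon_t\to\rho_t$ in distributions, so $\|\rho_t\|_m\le C$. By monotone convergence, $P(v^k)\to P(\rho)$ in $L^1(Q)$. Hence $\rho$ is an exact solution. In particular, it is narrowly continuous.

By Fatou's lemma, $A=\liminf_\varepsilon A^\varepsilon$ belongs to $L^1(0,T)$. Fix $t$ with $A(t)<\infty$, and a subsequence along which $A^\varepsilon(t)\to A(t)$. By (5), $D(\rho_t)\le A(t)$. This proves (i). Then $\nabla P(\rho)\in L^1(Q)$ by (4), and (ii) follows by density.

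For $\xi\in C_c^\infty(\mathbb R^d;\mathbb R^d)$, Cauchy–Schwarz and Jensen's inequality give
$$\Big|\int\xi\cdot J_t\Big|^2=\Big|\int(V_\varepsilon*\xi)\cdot b_t\,d\rho_t^\varepsilon\Big|^2\le A^\varepsilon(t)\int|\xi|^2u^\varepsilon_t.$$
Along the same subsequence, $J_t=\nabla P(u_t^\varepsilon)+R_t\to\nabla P(\rho_t)$ in distributions, by (5) and Lemma 6. So
$$\Big|\int\xi\cdot\nabla P(\rho_t)\Big|^2\le A(t)\int|\xi|^2\rho_t.$$
By the Riesz representation theorem, $\nabla P(\rho_t)=\beta_t\rho_t$ with $\int|\beta_t|^2\rho_t\le A(t)$. Thus $\rho^{-1/2}\nabla P(\rho)\in L^2(Q)$, which implies (iii). Absolute continuity follows from (S4).

**Uniqueness.** Any weak solution $\tilde\rho$ with datum $\rho_0$ is an exact solution, since its $L^m$ bound extends to every $t$ by narrow continuity. By (7),
$$\|\tilde\rho_t-v_t^k\|_*\le\|\rho_0-v^k_0\|_1\to0.$$
With (13), this gives $\tilde\rho=\rho$. ∎

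## 6. Proof of Theorem 2

For $k\ge1$ and $\sigma\in(0,1]$, let $v$ be the bounded solution with datum $v_0=\eta_\sigma*v^k_0$. We have $\|v^k_0\|_2\le k^{1/2}$ and $\|\psi-\eta_\sigma*\psi\|_2\le\sigma\|\nabla\psi\|_2$. So (7) and (13) give
$$\|\rho_t-v_t\|_*\le\|\rho_0-v_0\|_*\le Ck^{1-m}+k^{1/2}\sigma.$$
By (S2) and translation invariance,
$$\|v_t(\cdot+h)-v_t\|_1\le\|v_0(\cdot+h)-v_0\|_1\le C|h|/\sigma.$$
Hence $\omega_v(\delta)\le Ck^{m-1}\delta/\sigma$. Now (12) yields, for $\psi\in\Psi$,
$$\Big|\int\psi\,d(\rho_t^\varepsilon-\rho_t)\Big|\le C\Big(k^{1-m}+k^{1/2}\sigma+\varepsilon^\gamma\delta^{-2}+\sqrt{k^m\delta/\sigma}\Big).$$
Choose $k=\varepsilon^{-\gamma/(9m-6)}$, $\sigma=k^{1/2-m}$ and $\delta=k^{5/2-4m}$. Each of the four terms then equals $k^{1-m}$. ∎

## Appendix. JKO solutions exist

This appendix is not used above. It shows that the hypothesis of Theorem 1 can always be met.

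Fix $\varepsilon$. If $\mu_j\to\mu$ narrowly, then $V_\varepsilon*\mu_j\to V_\varepsilon*\mu$ pointwise and boundedly. By Fatou's lemma, $\mathcal F(V_\varepsilon*\cdot)\ge0$ is narrowly lower semicontinuous, so (2) has minimisers. The fields $b[\mu]$ are uniformly bounded and equicontinuous, because $\nabla V_\varepsilon\in L^1$. Hence $b[\mu_j]\to b[\mu]$ locally uniformly.

Let $\varphi\in C_c^\infty$ and $\nu_s=(\mathrm{id}+s\nabla\varphi)_\#\mu^n$. By convexity of $F$,
$$\mathcal F(V_\varepsilon*\nu_s)-\mathcal F(V_\varepsilon*\mu^n)\le\int V_\varepsilon*F'(V_\varepsilon*\nu_s)\,d(\nu_s-\mu^n)=s\int\nabla\varphi\cdot b[\mu^n]\,d\mu^n+o(s).$$
If $\pi$ is an optimal plan between $\mu^n$ and $\mu^{n-1}$, then $W_2^2(\nu_s,\mu^{n-1})\le\int|x+s\nabla\varphi(x)-y|^2d\pi$. Minimality of $\mu^n$, used for both signs of $s$, and Taylor's formula give
$$-\tau\int\nabla\varphi\cdot b[\mu^n]\,d\mu^n=\int\nabla\varphi(x)\cdot(x-y)\,d\pi=\int\varphi\,d(\mu^n-\mu^{n-1})+O\big(W_2^2(\mu^n,\mu^{n-1})\big).$$
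By (9), the errors sum to $O(\tau)$, and $W_2^2(\mu^n,\mu^l)\le C|n-l|\tau$. By the Arzelà–Ascoli theorem [AGS, Proposition 3.3.1], along a sequence $\tau\to0$ the measures $\mu^{\lceil t/\tau\rceil}$ converge narrowly, for every $t$, to a continuous curve in $\mathcal P_2$. Summing over $n$ and passing to the limit gives (1), first for $\varphi\in C_c^\infty$ and then for $\varphi\in C_c^1$ by density. ∎
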